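# A short proof of the Brownian representation of the Derrida–Retaux branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duquesne and Shi proved that the continuous Derrida–Retaux branching process is obtained by erasing the small oscillations of a conditioned Brownian path, and that this path is the limit in probability of the rescaled population. We give a short proof of both statements, for every initial cell, and strengthen the convergence to almost sure convergence. The key fact is that a Brownian slope, cut at the two ends of its largest backtrack, falls into three conditionally independent Brownian slopes. This cut is exactly a cell division.

## 1. Known results and what is new

The Derrida–Retaux (D–R) branching process is a system of cells that grow linearly and split uniformly, at a rate that blows up in finite time. Hu, Mallein and Pain [4] obtained it as a scaling limit in a solvable version of the Derrida–Retaux model. Derrida, Duquesne and Shi proved that its mass, its number of cells and its empirical distribution of cell sizes converge in probability after rescaling (see [3, §1]).

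The strongest known result is the Brownian representation of Duquesne and Shi [3, Theorems 4.20, 1.5 and 1.6]. Theirs is the only proof I know. It has four stages:

- a deterministic theory of erasure, using real trees and local times on subtrees (§3 of [3]);
- the joint law of the path and its erasure at a fixed scale, obtained through a "topping" operator, conditioned zigzag processes and a disintegration (Theorems 4.9 and 4.17);
- the computation and comparison of two transition kernels (Lemmas 2.5 and 4.19);
- the transfer of a limit theorem from Brownian motion, by continuity of several path functionals (§4.4).

**What is new.** We prove the same theorems, and the law of large numbers [3, Proposition 1.7], using two simplifications.

1. We pass directly from one division to the next by the one-line identity (5). This needs no trees, no conditional law at a fixed scale and no computation of a kernel.
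2. We deduce all the limits from one count of oscillations. Its asymptotics survive restriction, reversal and concatenation, so they pass at once from Brownian motion to the conditioned path. All the limits then hold **almost surely**, whereas [3] proves convergence in probability.

No result of [3] is used. The inputs are the strong Markov property, elementary properties of Poisson processes, and three textbook facts stated in Section 3.

**Credit for ideas.** That the next division corresponds to the highest remaining excursion is already in [3, §3.4 and §4.3]. The slopes, the alternating stopping times and the exponential law in Lemma 5 are due to Neveu and Pitman [7]. Lemma 1 is Williams' decomposition, in a Poisson form as in [1]; it is applied recursively, for another purpose, in [2]. The inverse of our cut, which merges three slopes into one, is the renormalization step of Le Doussal, Monthus and Fisher [5]. Asymptotics related to Lemma 5 appear in [6, 8]. We prove everything we need from these sources.

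## 2. Definitions and statement

The objects are those of [3], in lighter notation.

**Paths.** A path is a continuous function $f:[0,\zeta]\to\mathbb R$ with $f(0)=0$, kept constant after its lifetime $\zeta$. Restrictions to subintervals are recentred. Write $f\cdot g$ for concatenation and $f^*(s)=f(\zeta-s)-f(\zeta)$ for reversal. For laws on paths, $P\cdot P'$ is the law of the concatenation of independent samples, and $P^*$ is the law of the reversal.

**Populations.** A population is a list $c=(a_1,\dots,a_{2n})$ of nonnegative numbers, with $n\ge1$. Its cells are the pairs $(a_{2k-1},a_{2k})$, and its mass is $|c|=\sum_j a_j$. We use three operations.

- The zigzag $Z(c)$ is the unit-speed path that goes up by $a_1$, down by $a_2$, up by $a_3$, and so on.
- The population $c+\delta$ is obtained by adding $\delta$ to every entry.
- If $y=a_1+\dots+a_{j-1}+w$ with $0\le w\le a_j$, then $\mathrm{Div}_y(c)$ is obtained by replacing $a_j$ with the three entries $w,\,0,\,a_j-w$. This does not change the zigzag.

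**The D–R process.** Fix $h>0$ and $x^+,x^-\ge0$. The process $(c(t))_{0\le t<2h}$ is left-continuous and starts from $(x^+,x^-)$. Each entry grows at speed $1/2$. The map $\mathrm{Div}_y$ is applied at each point $(t,y)$, with $y<|c(t)|$, of a Poisson process of intensity $2(2h-t)^{-2}\,dt\,dy$ on $[0,2h)\times\mathbb R_+$.

We use the *scale* $b=h-t/2$. As $b$ decreases, the entries grow at unit speed, and the Poisson intensity is $b^{-2}\,db\,dy$. Let $b_i$ be the scale of the $i$-th division and $c_i$ the population just after it, with $b_0=h$ and $c_0=(x^+,x^-)$. Then

$$c(t+)=c_i+(b_i-b)\qquad\text{for } b_{i+1}<b\le b_i. \tag{1}$$

By the strong Markov property of the Poisson process, $(b_i,c_i)$ is the Markov chain with the following transition.

> **Division step from $(b,c)$.** Take a Poisson process of intensity $r^{-2}\,dr\,dy$ on
> $$\{(r,y):\ 0<r<b,\ \ 0<y<|c+(b-r)|\}. \tag{2}$$
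> Let $(R,Y)$ be its point with the largest first coordinate. Move to $\big(R,\ \mathrm{Div}_Y(c+(b-R))\big)$.

**The Brownian path.** Let $B$ be a standard Brownian motion and $\underline B$ its running minimum. Let $\mathbf N$ be Itô's measure of positive excursions, normalized so that the height $\Gamma$ satisfies $\mathbf N(\Gamma>r)=1/r$. Thus $\mathbf N=\int_0^\infty r^{-2}\,\mathbf N_r\,dr$, where $\mathbf N_r=\mathbf N(\,\cdot\mid\Gamma=r)$ is weakly continuous in $r$.

Let $D_{\ell,b}$ be the law of $B$ stopped on hitting $-\ell$, conditioned on $B-\underline B<b$ up to that time. For $\ell=0$ this is the path of lifetime zero. The *unicellular Brownian law* is

$$P_{x^+,x^-,h}=D_{x^+,h}^*\cdot\mathbf N_h\cdot D_{x^-,h}.$$

**Erasure.** Given a path $f$ and $b>0$, set $\tau_0=0$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which $f$ is

- $b$ above its minimum since $\tau_j$, if $j$ is even;
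- $b$ below its maximum since $\tau_j$, if $j$ is odd.

The erasure times are $s_k=\tau_{2k}$. (In [3], $s_1$ is the first time at which $f-\underline f$ is $b$ below its running maximum, and one then iterates. That time is $\tau_2$: it cannot precede $\tau_1$, and $\underline f$ is constant on $[\tau_1,\tau_2]$.)

Let $s_n$ be the last finite erasure time, and reset $s_{n+1}=\zeta$. The population $C_b(f)$ has the cells

$$\Big(f(s_k)-\min_{[s_{k-1},s_k]}f,\ \ f(s_k)-\min_{[s_k,s_{k+1}]}f\Big),\qquad 1\le k\le n.$$

The *$b$-erasure* of $f$ is $\mathcal E_bf=Z(C_b(f))$.

**Theorem.** *Let $h>0$ and $x^+,x^-\ge0$. Let $H$ have law $P_{x^+,x^-,h}$ and lifetime $\zeta$. Write $n_b$ and $m_b$ for the number of cells and the mass of $C_b(H)$.*

**(A)** *There is a D–R process $c$ started from $(x^+,x^-)$ such that, almost surely, for all $t\in[0,2h)$ and $b=h-t/2$,*
$$c(t+)=C_b(H)\qquad\text{and}\qquad Z(c(t))=\mathcal E_bH.$$

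**(B)** *Almost surely, as $b\downarrow0$,*
$$\sup_{s\ge0}\big|\mathcal E_bH(s/b)-H(s)\big|\to0,\qquad b\,m_b\to\zeta,\qquad 2b^2n_b\to\zeta.$$

**(C)** *Almost surely, as $b\downarrow0$, the empirical distribution of the cells of $C_b(H)$, each divided by $b$, converges weakly to the law of two independent standard exponential variables.*

*Conversely, for any D–R process $c$ started from $(x^+,x^-)$, the paths $s\mapsto Z(c(t))(s/b)$ converge almost surely, with their lifetimes, to a path $H$ of law $P_{x^+,x^-,h}$. The pair $(c,H)$ satisfies (A)–(C).*

For $t>0$ all entries of $c(t)$ are positive, and $c(0)$ has one cell. So (A) says that $c(t)$ is the population with the fewest cells whose zigzag is $\mathcal E_bH$. This is Theorem 4.20 of [3]. With $h=1/2$, the converse contains Theorems 1.5 and 1.6 and Proposition 1.7 of [3].

## 3. Cutting a Brownian slope in three

We use the following classical facts [9, Chapters VI and XII].

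- **Lévy's theorem.** $B-\underline B$ has the law of $|B|$.
- **Itô's theorem.** The excursions $e$ of $B$ above $\underline B$, paired with the depths $x=-\underline B$ at which they occur, form a Poisson process of intensity $dx\,\mathbf N(de)$. The path spends zero time outside these excursions.
- **Reversibility.** $\mathbf N$ is invariant under reversal.

Let $g$ be continuous and positive on $(0,\ell]$. Stop $B$ on hitting $-\ell$, delete every excursion $(x,e)$ with $\Gamma(e)\ge g(x)$, and close the gaps. The depths of the remaining excursions are dense in $[0,\ell]$, so the result is a continuous path. Call it the *descent of depth $\ell$ with ceiling $g$*.

Conditioning a Poisson process to have no point in a set of finite intensity amounts to deleting its points in that set. Hence $D_{\ell,b}$ is the law of the descent of depth $\ell$ with constant ceiling $b$. For $a\ge0$, define the *slope law*

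$$S_{a,b}=\text{law of the descent of depth } a+b \text{ with ceiling } \min(x,b).$$

Cutting the interval of depths at $a+b$ gives

$$S_{a+\ell,b}=S_{a,b}\cdot D_{\ell,b}. \tag{3}$$

**Lemma 1 (Williams).** *We have $\mathbf N_r=S_{0,r}^*\cdot S_{0,r}$, with the junction at the unique maximum. Moreover, $S_{0,r}^*$ is the law of a piece of $B$, namely the first excursion that reaches height $r$, stopped when it does so.*

*Proof.* Call this piece $U$. The whole excursion has law $\mathbf N(\,\cdot\mid\Gamma\ge r)$. By the strong Markov property it equals $U\cdot F$, where $F$ is an independent Brownian motion stopped on hitting $-r$. Its height is less than $r+\varepsilon$ exactly when every excursion $(x,e)$ of $F$ satisfies $\Gamma(e)<x+\varepsilon$. So $\mathbf N(\,\cdot\mid r\le\Gamma<r+\varepsilon)$ is the law of $U\cdot F_\varepsilon$, where $F_\varepsilon$ is obtained from $F$ by imposing the ceiling $x+\varepsilon$.

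We pass from $F_\varepsilon$ to $F_0$ by deleting the excursions with $x\le\Gamma(e)<x+\varepsilon$. As $\varepsilon\downarrow0$, this family almost surely decreases to the empty family, so its total duration and its largest height tend to $0$. Thus $F_\varepsilon\to F_0$ uniformly, with lifetimes. By weak continuity, $U\cdot F_0$ has law $\mathbf N_r$.

Now $F_0$ has law $S_{0,r}$, and the junction is the unique maximum of $U\cdot F_0$. The law $\mathbf N_r$ is reversible, being a limit of reversible laws. So $U$ has the law of $F_0^*$. ∎

Lemma 1 and (3) give two identities:

$$P_{x^+,x^-,h}=S_{x^+,h}^*\cdot S_{x^-,h}, \tag{4}$$

$$\boxed{\;S_{w,r}\cdot\mathbf N_r\cdot D_{w',r}=S_{w,r}\cdot S_{0,r}^*\cdot S_{w',r}\;} \tag{5}$$

In (5), the two cuts are at the start and at the summit of the middle excursion.

For $c=(a_1,\dots,a_{2n})$, let $Q_{b,c}$ be the law of a list of $2n$ independent paths with laws

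$$S_{a_1,b}^*,\quad S_{a_2,b},\quad S_{a_3,b}^*,\quad\dots,\quad S_{a_{2n},b}.$$

**Lemma 2.** *Given a list of law $Q_{b,c}$, one can define a pair $(b',c')$ and cut one path of the list in three, so that:*

1. *$(b',c')$ is distributed as the result of a division step from $(b,c)$;*
2. *given $(b',c')$, the new list has law $Q_{b',c'}$.*

*Proof.* Reverse the odd-numbered paths, so that the $j$-th path is a descent of law $S_{a_j,b}$. In it, an excursion of height $r<b$ can occur at any depth $x\in(r,a_j+b)$. Put

$$w=x-r,\qquad w'=a_j+b-x.$$

Then $w+w'$ is the $j$-th entry of $c+(b-r)$. Define the *position* of the excursion as the sum of the first $j-1$ entries of $c+(b-r)$, plus $w$ if $j$ is even, or plus $w'$ if $j$ is odd.

For fixed $r$, this lays the $2n$ intervals of possible depths end to end and preserves Lebesgue measure. So the pairs (height, position) of all the excursions form a Poisson process of intensity $r^{-2}\,dr\,dy$ on the set (2). Let $(R,Y)$ be its highest point, and let $(b',c')$ be the result of the corresponding division step. This gives statement 1.

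Condition on $(R,Y)$, with $R=r$. This determines $j$, $w$ and $w'$ for the highest excursion. By the Palm–Mecke formula, that excursion has law $\mathbf N_r$, and the others form an independent Poisson process, with the original intensity restricted to heights below $r$. In other words, every ceiling is lowered to $\min(x,r)$.

The descents therefore remain independent. Each descent $k\ne j$ now has law $S_{a_k+b-r,\,r}$. The $j$-th consists of three independent parts: the descent to depth $r+w$, the highest excursion, and a further descent of depth $w'$ with constant ceiling $r$. Its law is the left side of (5).

Cut this descent as in (5), and undo the reversals. The three pieces have laws

$$S_{w,r},\ S^*_{0,r},\ S_{w',r}\quad(j\text{ even}),\qquad\qquad S^*_{w',r},\ S_{0,r},\ S^*_{w,r}\quad(j\text{ odd}).$$

In both cases the parameters are the three entries created by $\mathrm{Div}_Y$. This gives statement 2. ∎

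## 4. Proof of (A)

A *$b$-fall* is a path that goes down by some height $\ell\ge b$, stays between its end values, and satisfies $f(s')-f(s)<b$ for all $s<s'$. A *$b$-rise* is the reversal of a $b$-fall. A *$b$-hill* is a $b$-rise followed by a $b$-fall. If their heights are $\ell$ and $\ell'$, the *cell* of the hill is $(\ell-b,\ell'-b)$.

**Lemma 3.** *If $f$ is a concatenation of $n$ $b$-hills, then $C_b(f)$ is the list of their cells.*

*Proof.* Let $0=u_0<\dots<u_{2n}$ be the ends of the successive rises and falls. We claim that, for $j<2n$, the time $\tau_{j+1}$ is the first time in $[u_j,u_{j+1}]$ at which $|f-f(u_j)|=b$.

Argue by induction, with $j$ even; the odd case is symmetric. The interval $[\tau_j,u_j]$ is a single point or the final part of a $b$-fall. So it contains no increase of size $b$, and the minimum on it is $f(u_j)$. This remains the minimum throughout the next rise, which reaches $f(u_j)+b$. The claim follows. For the same reason, $\tau_{2n+1}=\infty$.

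Hence $f(s_k)=f(u_{2k-1})-b$ for $1\le k\le n$, and $\min_{[s_k,s_{k+1}]}f=f(u_{2k})$ for $0\le k\le n$. ∎

By (4), cutting $H$ at its maximum gives a list $L_0$ of law $Q_{b_0,c_0}$. Apply Lemma 2 repeatedly. We obtain pairs $(b_i,c_i)$ and finer and finer lists $L_i$, each with concatenation $H$. Given the pairs up to index $i$, the list $L_i$ has law $Q_{b_i,c_i}$.

So $(b_i,c_i)$ is the Markov chain of Section 2, and it defines a D–R process $c$ through (1). We have $b_i\to0$, because $H$ is uniformly continuous and $L_i$ has $2i+2$ pieces of height at least $b_i$.

Let $b_{i+1}<b\le b_i$. The heights of the pieces of $L_i$ are the entries of $c_i+b_i$, which are at least $b$. Because of its ceiling, each piece stays between its end values. All excursions within the pieces have height at most $b_{i+1}<b$. So the pieces are alternately $b$-rises and $b$-falls; call them the *$b$-slopes of $H$*. Lemma 3 and (1) give

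$$C_b(H)=c_i+(b_i-b)=c(t+).$$

Divisions do not change the zigzag, so $Z(c(t))=\mathcal E_bH$ as well. This proves (A). ∎

## 5. The limits

### Counting hills

Let $\alpha,\beta\ge0$, and let $I$ be a compact interval in the domain of $f$. Define $K_b^{\alpha\beta}(f,I)$ as the largest number of subintervals of $I$, with disjoint interiors, on each of which $f$ is a $b$-hill with cell at least $(\alpha b,\beta b)$ coordinatewise.

This count is monotone in $I$, and reversing $f$ exchanges $\alpha$ and $\beta$. If $I$ and $J$ are adjacent, at most one subinterval in such a family straddles their common end. Hence

$$0\le K_b^{\alpha\beta}(f,I\cup J)-K_b^{\alpha\beta}(f,I)-K_b^{\alpha\beta}(f,J)\le1. \tag{6}$$

**Lemma 4.** *If $f$ is a concatenation of $b$-hills on $I$, then $K_b^{\alpha\beta}(f,I)$ is the number of these hills whose cell is at least $(\alpha b,\beta b)$.*

*Proof.* Only the upper bound needs proof. Define $u_j$ as in Lemma 3. Let $[p,q]\subset I$ carry any $b$-hill, with summit $v\in[u_{2k-2},u_{2k}]$. A $b$-rise neither contains a $b$-fall nor is contained in one. Therefore

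$$u_{2k-3}<p<u_{2k-1}<q<u_{2k+1},$$

where a bound is omitted if its index is out of range. It follows that $f(p)\ge f(u_{2k-2})$, $f(v)\le f(u_{2k-1})$ and $f(q)\ge f(u_{2k})$. So the cell of $[p,q]$ is at most that of the $k$-th hill. Since $u_{2k-1}\in(p,q)$, intervals with disjoint interiors give distinct values of $k$. ∎

Call $f$ *regular* if, for all rational $\alpha,\beta\ge0$ and all $I$,

$$2b^2K_b^{\alpha\beta}(f,I)\to e^{-\alpha-\beta}\,|I|\qquad\text{along } b=1,\tfrac12,\tfrac13,\dots \tag{7}$$

Regularity is preserved by restriction, by reversal and, thanks to (6), by concatenation.

**Lemma 5.** *$H$ is almost surely regular.*

*Proof.* By Lemma 1, $H$ has law $D^*_{x^+,h}\cdot S^*_{0,h}\cdot S_{0,h}\cdot D_{x^-,h}$. Up to reversal and conditioning on an event of positive probability, each factor is the law of a piece of $B$. So it suffices to show that $B$ is almost surely regular.

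Take the times $\tau_j$ for $B$. Let $u_j$ be the time of the minimum ($j$ even) or maximum ($j$ odd) of $B$ on $[\tau_j,\tau_{j+1}]$, and let $\xi_j=|B(u_j)-B(\tau_j)|$. By the definition of the $\tau_j$, the piece of $B$ on $[u_{j-1},u_j]$ is a $b$-rise for odd $j$ and a $b$-fall for even $j$. Its height is $b+\xi_j$. The interval $[0,u_0]$ contains no $b$-hill.

By the strong Markov property and symmetry, the pairs $(\tau_{j+1}-\tau_j,\xi_j)$ are i.i.d. Itô's theorem gives $\mathbb P(\xi_0>x)=e^{-x/b}$. By Lévy's theorem, $\tau_1$ is distributed as the exit time of $B$ from $(-b,b)$, so it has mean $b^2$ and variance $O(b^4)$.

Fix rational $s>0$ and $\alpha,\beta\ge0$, and put $k=\lfloor s/(2b^2)\rfloor$. By Lemma 4, $K_b^{\alpha\beta}(B,[u_0,u_{2k}])$ is binomial with parameters $k$ and $e^{-\alpha-\beta}$. So the three variables

$$\tau_{2k},\qquad\tau_{2k+1},\qquad 2b^2K_b^{\alpha\beta}(B,[u_0,u_{2k}])$$

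have variances $O(b^2)$, and their means tend to $s$, $s$ and $se^{-\alpha-\beta}$. The variances are summable along $b=1,\frac12,\frac13,\dots$. By Chebyshev's inequality and the Borel–Cantelli lemma, the variables converge almost surely to these limits. In particular $u_{2k}\to s$.

Monotonicity in $I$ and (6) now give (7), first for all intervals $[0,s]$ with $s$ real, and then for all $I$. ∎

The proofs of (B) and (C) are pathwise, on the event that $H$ is regular and decomposes as in Section 4.

### Proof of (B)

A *cut time* is an end of a piece of some list $L_i$. Cut times are dense in $[0,\zeta]$. Indeed, by (7) every nontrivial interval contains a $b$-hill for some $b\le h$, and a $b$-hill cannot lie within one $b$-slope.

Fix a cut time $u$. For all small $b$ it is an end of a $b$-slope. Let $j_b(u)$ be the number of $b$-slopes before $u$, and let $z_b(u)$ be the sum of the first $j_b(u)$ entries of $C_b(H)$. Lemma 4 and monotonicity in $I$ give

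$$\big|j_b(u)-2K_b^{00}(H,[0,u])\big|\le1.$$

So $b^2j_b(u)\to u$ along reciprocals of integers. Since $j_b(u)$ is monotone in $b$, the same limit holds as $b\downarrow0$.

As $b$ decreases, entries grow at unit speed and divisions conserve mass. Hence, for a fixed small $b'$,

$$b\,z_b(u)=b\,z_{b'}(u)+b\int_b^{b'}j_r(u)\,dr\ \longrightarrow\ u\qquad(b\downarrow0). \tag{8}$$

Taking $u=\zeta$ gives $2b^2n_b\to\zeta$ and $b\,m_b\to\zeta$.

It remains to prove uniform convergence. As $u$ runs over the ends of the $b$-slopes, the zigzag $\mathcal E_bH$ is linear between the successive times $z_b(u)$. Its value at $z_b(u)$ is $H(u)$ or $H(u)-b$.

Let $\omega$ be the modulus of continuity of $H$. Fix $\delta>0$ and cut times $0=v_0<\dots<v_p=\zeta$ with gaps less than $\delta$. By (8), for small $b$ we have $|b\,z_b(v_k)-v_k|<\delta$ for every $k$. There are two cases.

- If $z_b(v_{k-1})\le s/b\le z_b(v_k)$, then $|s-v_k|\le2\delta$ and $|\mathcal E_bH(s/b)-H(v_k)|\le\omega(\delta)+b$.
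- If $s/b\ge z_b(\zeta)$, then $s\ge\zeta-\delta$ and $\mathcal E_bH(s/b)=H(\zeta)$.

In both cases $|\mathcal E_bH(s/b)-H(s)|\le2\omega(2\delta)+b$. Let $b\downarrow0$ and then $\delta\downarrow0$. ∎

### Proof of (C)

Along reciprocals of integers, Lemmas 4 and 5 show that the proportion of cells of $C_b(H)$ that are at least $(\alpha b,\beta b)$ tends to $e^{-\alpha-\beta}$, for all rational $\alpha,\beta\ge0$. This gives the weak convergence along that sequence.

For general $b$, let $b'$ be the smallest reciprocal of an integer with $b'\ge b$. Then $b'/b\to1$. By (B), only $n_b-n_{b'}=o(n_b)$ divisions occur between the scales $b'$ and $b$. Each division affects one cell. Every unaffected cell gains $b'-b=o(b)$ in each coordinate. So the limit is the same. ∎

### Proof of the converse

In the construction above, $c$ is a measurable function of $H$. By (A) and (B), we also have $H=\Phi(c)$ almost surely, where the measurable map $\Phi$ takes the limit of the rescaled zigzags and their lifetimes.

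If $\tilde c$ is any D–R process with the same initial cell, then $(\tilde c,\Phi(\tilde c))$ has the same law as $(c,H)$. It therefore satisfies the same almost sure statements. This completes the proof of the theorem. ∎

## 6. The statement for trees

Trees were not needed above, but the tree formulation in [3] follows in a few lines (compare [10]).

The tree coded by $H$ is $[0,\zeta]$ modulo the pseudo-distance $H(s)+H(v)-2\min_{[s\wedge v,\,s\vee v]}H$, rooted at a minimum of $H$. In this tree, $s$ is an ancestor of $v$ exactly when $H\ge H(s)$ between $s$ and $v$. The $b$-erased tree consists of the root and the points that have a descendant at distance at least $b$.

**Corollary.** *Almost surely, for all $t\in[0,2h)$ and $b=h-t/2$, the tree coded by $Z(c(t))$ is isometric, as a rooted tree, to the $b$-erasure of the tree coded by $H$.*

*Proof.* Suppose that $s$ has a descendant $v$ with $H(v)\ge H(s)+b$, and that $v$ lies in the $k$-th $b$-hill of $H$. Between $v$ and the summit of that hill, and between the summit and $s_k$, we have $H\ge H(v)-b\ge H(s)$. So $s$ is an ancestor of $s_k$. Conversely, the summit is a descendant of $s_k$ at distance $b$.

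The erased tree is therefore spanned by the root and the $s_k$. Likewise, the tree coded by $\mathcal E_bH=Z(c(t))$ is spanned by its root and the summits of the cells of $C_b(H)$. The two paths have the same global minimum, the same values at these marked times, and the same minima between successive marked times. These numbers determine the spanned trees. ∎

## References

1. R. Abraham and J.-F. Delmas, *Williams' decomposition of the Lévy continuous random tree and simultaneous extinction probability for populations with neutral mutations*, arXiv:0704.1475.
2. G. Andriopoulos, D. A. Croydon, V. Margarint and L. Ménard, *On the cover time of Brownian motion on the Brownian continuum random tree*, arXiv:2410.03922.
3. T. Duquesne and Z. Shi, *The continuous Derrida-Retaux branching process in the Brownian CRT*, arXiv:2609.11435.
4. Y. Hu, B. Mallein and M. Pain, *An exactly solvable continuous-time Derrida–Retaux model*, arXiv:1811.08749.
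5. P. Le Doussal, C. Monthus and D. S. Fisher, *Random walkers in one-dimensional random environments: exact renormalization group analysis*, Phys. Rev. E 59 (1999), 4795–4840.
6. R. M. Łochowski and P. Miłoś, *On limit distributions of normalized truncated variation, upward truncated variation and downward truncated variation processes*, arXiv:1011.2977.
7. J. Neveu and J. Pitman, *Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion*, Séminaire de Probabilités 23 (1989), 239–247.
8. D. Perez, *On the persistent homology of almost surely $C^0$ stochastic processes*, arXiv:2012.09459.
9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
10. E. Schertzer, *Trimming a tree and the two-sided Skorohod reflection*, arXiv:1404.4829.
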